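\documentclass[titlepage,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\topic}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Monotonicity of the period in generalized Lotka--Volterra centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A center of a planar quadratic system is surrounded by closed orbits, and its period function records the time needed to run through each of them. Chicone conjectured that this function can fail to be monotone only when the center is reversible. This has been confirmed for Hamiltonian centers, for codimension four centers, and for generalized Lotka--Volterra centers with real invariant lines.

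We settle the remaining case, namely Lotka--Volterra centers with complex invariant lines. More precisely, we show that the period function of every generalized Lotka--Volterra center has positive derivative, unless the vector field is holomorphic, and we determine its range. It follows that every nonreversible quadratic center has a monotone period function.

The argument adapts a M\"obius change of variable that Ghisi, Gobbino and Rovellini introduced for a Wirtinger inequality.

\vspace{6ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 34C25, 34C07, 37C27.
\end{abstract}

\section{Introduction}

The predator--prey system of Lotka and Volterra, with its equilibrium placed at the origin, reads
$$\dot x=-y(1+x),\qquad \dot y=x(1+y).$$

Two facts about it are classical:
\begin{itemize}
\item (\emph{closed orbits}) all nonconstant orbits in the quadrant $x>-1$, $y>-1$ are closed and wind around the origin,
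\item (\emph{monotonicity}) their period increases as we move away from the origin (see~\cite{rothe,schaaf,waldvogel}).
\end{itemize}

The second property makes sense for every planar quadratic system with a nondegenerate center. After an affine change of coordinates and a constant rescaling of time, such a system can be written in the complex variable $z=x+iy$ as
\begin{equation}
\dot z=iz+Az^{2}+Bz\bar z+C\bar z^{2}.
\label{eqn:quadratic}
\end{equation}

By the theorem of Dulac and Kapteyn, in the form given in~\cite{zoladek}, the origin is a center of (\ref{eqn:quadratic}) if and only if the system belongs to at least one of four families:
\begin{itemize}
\item (\emph{Hamiltonian}) $2A+\bar B=0$,
\item (\emph{codimension four}) $A=2\bar B$ and $|C|=|B|$,
\item (\emph{reversible}) $\im(AB)=\im(\bar B^{3}C)=\im(A^{3}C)=0$,
\item (\emph{generalized Lotka--Volterra}) $B=0$.
\end{itemize}

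The \emph{period annulus} of the center is the largest connected punctured neighborhood of the origin that is filled with closed orbits surrounding the origin. We label these orbits by a regular parameter that increases outwards. The \emph{period function} associates to each label the period of the corresponding orbit, and its critical points are called \emph{critical periods}. Neither their number nor the sign of the derivative depends on the choice of the parameter.

Reversible centers can have critical periods (see~\cite{CD,CJ}). Chicone~\cite{chicone} conjectured that
\begin{itemize}
\item (\emph{monotonicity conjecture}) the centers of the other three families have a monotone period function,
\item (\emph{conjecture on reversible centers}) a reversible center whose period is not constant has at most two critical periods.
\end{itemize}

The subject of this paper is the first conjecture. It is known for the Hamiltonian and the codimension four families, so that only the case $B=0$ is in question. In this case a rotation brings (\ref{eqn:quadratic}) to the form
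\begin{equation}
\dot x=-y-b(x^{2}-y^{2})-cxy,
\qquad
\dot y=x+axy,
\label{eqn:LV}
\end{equation}
with real coefficients (see section~\ref{sec:literature}). Our main result describes the period function for all values of these coefficients.

\begin{thm}[Period function of generalized Lotka--Volterra centers]\label{thm:main}
Let $a$, $b$, $c$ be real numbers, and let $d:=a+2b$.

The period function of the center of (\ref{eqn:LV}) at the origin has the following properties.
\begin{enumerate}
\item \emph{(Isochronous case)} If $c=d=0$, it is identically equal to $2\pi$.

\item \emph{(Monotonicity)} If $(c,d)\neq(0,0)$, its derivative is positive in the whole period annulus.

\item \emph{(Range)} If $(c,d)\neq(0,0)$, its range is the interval $(2\pi,T_{\infty})$, where
$$T_{\infty}:=\begin{cases}
\dfrac{2\pi|a|}{\sqrt{a^{2}-c^{2}-d^{2}}} & \mbox{if }c^{2}+d^{2}<a^{2},\\[2.5ex]
+\infty & \mbox{otherwise}.
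\end{cases}$$
\end{enumerate}
\end{thm}

The exceptional case $c=d=0$ corresponds to $C=0$, namely to the holomorphic equation $\dot z=iz+Az^{2}$. Together with the results of~\cite{CG,zhao}, recalled in Theorem~\ref{thmbibl:known} below, Theorem~\ref{thm:main} proves the monotonicity conjecture.

\begin{cor}[Chicone's monotonicity conjecture]\label{cor:chicone}
If the origin is a center of (\ref{eqn:quadratic}) and its period function is not monotone, then the center is reversible.
\end{cor}

The table lists the cases in which monotonicity had been established.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Year & Reference & Family & Cases covered \\
\hline\hline
1985--1986 & \cite{rothe,schaaf,waldvogel} & Lotka--Volterra & predator--prey systems \\
\hline
1993 & \cite{CG} & Hamiltonian & all \\
\hline
2002 & \cite{zhao} & codimension four & all \\
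\hline
2008 & \cite{villadelprat} & Lotka--Volterra & orbits near the outer boundary \\
\hline
2008 & \cite{villadelprat} & Lotka--Volterra & two further subfamilies \\
\hline
2022 & \cite{LLLW} & Lotka--Volterra & systems that are also reversible \\
\hline
2022 & \cite{LLW} & Lotka--Volterra & no complex invariant lines \\
\hline
\end{tabular}
\end{center}

The closest result is the one of Long, Liu and Wang~\cite{LLW}. It leaves out the open set of parameters $c^{2}+d^{2}<a^{2}$, where two of the invariant lines of (\ref{eqn:LV}) are complex conjugate. To the best of our knowledge, monotonicity in the whole annulus was known in this set only for parameters lying on finitely many hypersurfaces.

We add two things to this picture.
\begin{itemize}
\item We prove monotonicity for all systems with complex invariant lines. The argument does not distinguish between real and complex lines, and so it also gives a short independent proof of the known Lotka--Volterra cases. Its central step, Proposition~\ref{prop:key}, is based on the variable change of Ghisi, Gobbino and Rovellini~\cite{GGR}.

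\item We show that Lotka--Volterra centers are the borderline case of a sharp result for a family of cubic systems (Theorem~\ref{thm:cubic}).
\end{itemize}

We make no claim about the conjecture on reversible centers, for which we refer to~\cite{MMV}.

Section~\ref{sec:literature} recalls the earlier results and ideas on which we build. Section~\ref{sec:convolution} expresses the period as the convolution of two functions, each associated to a potential well. Section~\ref{sec:key} contains the variable changes that compare a well with an even one. Section~\ref{sec:proof} turns this comparison into a factorization, from which the theorems follow.

\section{Survey of previous literature}\label{sec:literature}

Among the results on period functions recalled here, only Theorem~\ref{thmbibl:known} is used later, and only for Corollary~\ref{cor:chicone}.

\topic{Hamiltonian and codimension four centers}

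These two families were settled by Coppel and Gavrilov~\cite{CG} and by Zhao~\cite{zhao}, respectively.

\begin{thmbibl}\label{thmbibl:known}
If (\ref{eqn:quadratic}) belongs to the Hamiltonian family or to the codimension four family, then the period function of the center at the origin is monotone.
\end{thmbibl}

\topic{Normal form and invariant lines}

The form (\ref{eqn:LV}) is standard (see for example~\cite{villadelprat}), and it is obtained as follows. When $B=0$, the quadratic part of (\ref{eqn:quadratic}) is
$$(A+C)(x^{2}-y^{2})+2i(A-C)xy.$$

A rotation replaces $(A,C)$ by $(Ae^{i\theta},Ce^{-3i\theta})$. The imaginary part of the sum of these two numbers changes sign when $\theta$ increases by $\pi$, and so we can assume that $A+C$ is real. Setting $b:=-(A+C)$ and $a+ic:=2(A-C)$ we find (\ref{eqn:LV}). If we introduce
\begin{equation}
d:=a+2b,
\qquad
\kappa:=-b(a+b),
\label{defn:d-kappa}
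\end{equation}
then $4C=-(d+ic)$ and $d^{2}+4\kappa=a^{2}$.

For generic coefficients, system (\ref{eqn:LV}) has three invariant lines. One is $1+ay=0$, and the other two are
$$1-by+\mu x=0,
\qquad\mbox{where}\qquad
\mu^{2}-c\mu+\kappa=0.$$

The last two lines are not real exactly when $c^{2}<4\kappa$, or equivalently when $c^{2}+d^{2}<a^{2}$. After rescaling so that $a=1$, this set becomes the unit disc of the $(c,d)$ plane, and the isochronous system sits at its center.

\topic{Separated variables}

In logarithmic coordinates the predator--prey system is Hamiltonian, and its Hamiltonian is the sum of two potential wells. Its period is therefore a convolution $\rho_{1}*\rho_{2}$, with one factor for each well. This fact, and the resulting expression of the Laplace transform of the period through gamma functions, go back to Rothe~\cite{rothe} and Waldvogel~\cite{waldvogel}. Schaaf~\cite{schaaf} gave general monotonicity criteria for Hamiltonians of this type.

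The usual way to exploit such a formula is to compare each well with a parabola, for which $\rho(h)$ is a multiple of $h^{-1/2}$. If $\sqrt{h}\,\rho_{1}(h)$ and $\sqrt{h}\,\rho_{2}(h)$ are both increasing, then so is $\rho_{1}*\rho_{2}$.

We shall see that the period of (\ref{eqn:LV}) is always a convolution. However, when the lines are complex one of the factors is integrable in $(0,+\infty)$, and hence it cannot satisfy this condition. Its decay has to be compensated by the other factor, and at the center of the disc the compensation is exact. For this reason we replace the two parabolas by the two wells of the isochronous system.

\topic{Ratios of gamma functions}

For one of the two wells we need Binet's first formula (see~\cite[\S12.31]{WW}). It states that
\begin{equation}
\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x}e^{J(x)},
\qquad
J(x):=\int_{0}^{+\infty}g(t)e^{-xt}\,dt
\qquad
\forall x>0,
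\label{eqn:binet}
\end{equation}
where
$$g(t):=\frac{1}{t}\left(\frac{1}{e^{t}-1}-\frac{1}{t}+\frac{1}{2}\right)$$
extends to a bounded continuous function in $[0,+\infty)$. Integral formulas of this kind are the standard tool for showing that a ratio of gamma functions is the Laplace transform of a positive measure (see~\cite{BI,alzer,KP}), and we use (\ref{eqn:binet}) in the same way.

\topic{The variable change of Ghisi, Gobbino and Rovellini}

The symmetry problem studied in~\cite{GGR} requires comparing two integrals, one over $[x_{1},0]$ and one over $[0,x_{2}]$, where $x_{1}<0<x_{2}$ are zeros of a given function. After a linear rescaling the integrands are ordered only in part of the parameter range. The authors found a nonlinear change of variable that orders them pointwise in the full range. When written in terms of the signed power $v=|x|^{r-2}x$, their change is the M\"obius involution
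\begin{equation}
v\mapsto-\frac{v}{1+cv}
\label{eqn:involution}
\end{equation}
that fixes the origin and exchanges the two endpoints.

Now (\ref{eqn:involution}) exchanges the roots of every polynomial $1+cv+\kappa v^{2}$ with $\kappa\neq 0$. Since it does not depend on $\kappa$, it remains a real map when these roots are complex. This is why it is suited to the missing case of Chicone's conjecture.

\section{The period as a convolution}\label{sec:convolution}

The aim of this section is to reduce (\ref{eqn:LV}) to a system with separated variables. We write
$$(f_{1}*f_{2})(h):=\int_{0}^{h}f_{1}(t)f_{2}(h-t)\,dt$$
for the convolution of locally integrable functions in $[0,+\infty)$, and we recall that this operation is commutative and associative.

Given two real numbers $c$ and $\kappa$, let
$$P_{c,\kappa}(x):=1+cx+\kappa x^{2},$$
let $I_{c,\kappa}$ be the connected component of $\{P_{c,\kappa}>0\}$ that contains the origin, and let
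$$\Phi_{c,\kappa}(x):=\int_{0}^{x}\frac{t}{P_{c,\kappa}(t)}\,dt
\qquad
\forall x\in I_{c,\kappa}.$$

We call $\Phi_{c,\kappa}$ a \emph{well}, and we drop the indices when no confusion can arise. It decreases for $x<0$ and increases for $x>0$. It tends to $+\infty$ at both ends of $I$, because a finite end is a zero of $P$, and the degree of $P$ is at most two. Thus for every $h>0$ the equation $\Phi(x)=h$ has exactly two solutions $x_{-}(h)<0<x_{+}(h)$, and we can define the \emph{density} of the well as
\begin{equation}
\rho_{c,\kappa}(h):=\frac{1}{x_{+}(h)}+\frac{1}{|x_{-}(h)|}.
\label{defn:rho}
\end{equation}

This function is positive and decreasing, and $\rho_{-c,\kappa}=\rho_{c,\kappa}$. For $c=0$ the well is even, and an explicit integration gives
\begin{equation}
\rho_{0,\kappa}(h)=\sqrt{\frac{2}{m_{\kappa}(h)}},
\qquad\mbox{where}\qquad
m_{\kappa}(h):=\int_{0}^{h}e^{2\kappa t}\,dt.
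\label{eqn:rho-even}
\end{equation}

\begin{lemma}\label{lemma:density}
For all real $c$ and $\kappa$, the function $\sqrt{h}\,\rho_{c,\kappa}(h)$ extends to an analytic function in $[0,+\infty)$, whose value at $h=0$ is $\sqrt{2}$. Moreover, for every $\sigma\geq 0$ we have
\begin{equation}
\int_{0}^{+\infty}e^{-\sigma h}\rho_{c,\kappa}(h)\,dh=\int_{I}\frac{e^{-\sigma\Phi(x)}}{P(x)}\,dx,
\label{eqn:laplace}
\end{equation}
where both sides may be infinite if $\sigma=0$.
\end{lemma}

\topic{Proof}

The map $x\mapsto\operatorname{sgn}(x)\sqrt{2\Phi(x)}$ is an analytic diffeomorphism from $I$ onto $\re$, with derivative equal to~1 at the origin. If $\xi$ denotes its inverse, and $w:=\sqrt{2h}$, then
$$\sqrt{2h}\,\rho(h)=\frac{w}{\xi(w)}+\frac{-w}{\xi(-w)}.$$

The right-hand side is an even analytic function of $w$, hence an analytic function of $h$, and it equals~2 at the origin. As for (\ref{eqn:laplace}), we substitute $h=\Phi(x)$ on each side of the origin and we observe that $dh/|x|=|dx|/P(x)$.\qed

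\medskip

Let us consider now, for real parameters $c$, $\kappa$, $d$, $\lambda$, the system
\begin{equation}
\frac{dX}{d\tau}=-Y\,P_{c,\kappa}(X),
\qquad
\frac{dY}{d\tau}=X\,P_{d,\lambda}(Y)
\label{eqn:cubic}
\end{equation}
in the rectangle $\mathcal{R}:=I_{c,\kappa}\times I_{d,\lambda}$, where it has the first integral
$$H(X,Y):=\Phi_{c,\kappa}(X)+\Phi_{d,\lambda}(Y).$$

\begin{lemma}\label{lemma:convolution}
For every $h>0$, the level set $\{H=h\}$ is a closed orbit of (\ref{eqn:cubic}) that surrounds the origin, and its period is
\begin{equation}
T(h)=(\rho_{c,\kappa}*\rho_{d,\lambda})(h).
\label{eqn:T-conv}
\end{equation}

The function $T$ extends to a function of class $C^{1}$ in $[0,+\infty)$, with $T(0)=2\pi$.
\end{lemma}

\topic{Proof}

Applying the diffeomorphism of the previous proof in each variable, we map $\mathcal{R}$ onto the plane and $\{H=h\}$ onto the circle with center in the origin and radius $\sqrt{2h}$. Since the origin is the only equilibrium in $\mathcal{R}$, these level sets are closed orbits.

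In each of the four open quadrants, the quantity $t=\Phi_{c,\kappa}(X)$ runs monotonically through $(0,h)$ with speed $|XY|$, while $\Phi_{d,\lambda}(Y)=h-t$. The time spent in the quadrant is therefore the integral of $1/|XY|$ with respect to $t\in(0,h)$, and the sum of the four contributions is (\ref{eqn:T-conv}). The last statement follows from Lemma~\ref{lemma:density} after the substitution $t=h\sin^{2}\theta$.\qed

\begin{prop}\label{prop:reduction}
Let $a$, $b$, $c$ be real numbers, and let $d$ and $\kappa$ be defined by (\ref{defn:d-kappa}).

The orbits in the period annulus of (\ref{eqn:LV}) can be labelled by a regular parameter $h\in(0,+\infty)$, increasing outwards, in such a way that the period function is
$$T=\rho_{c,\kappa}*\rho_{d,-\kappa}.$$
\end{prop}

\topic{Proof}

The projective transformation
$$X:=\frac{x}{1-by},
\qquad
Y:=\frac{y}{1-by}$$
is a diffeomorphism from $\{1-by>0\}$ onto $\{1+bY>0\}$, and $(1-by)(1+bY)=1$. Along the solutions of (\ref{eqn:LV}) we compute
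\begin{eqnarray*}
\dot X & = & -y-cXy-bX^{2}(1-by)+bX^{2}(1+ay)\ =\ -y\,P_{c,\kappa}(X),\\[0.5ex]
\dot Y & = & \frac{x(1+ay)}{(1-by)^{2}}\ =\ X\left(1+(a+b)Y\right).
\end{eqnarray*}

Since
\begin{equation}
P_{d,-\kappa}(Y)=(1+bY)\left(1+(a+b)Y\right),
\label{eqn:R-factor}
\end{equation}
in the new time $\tau$ defined by $dt=(1+bY)\,d\tau$ we obtain system (\ref{eqn:cubic}) with $\lambda=-\kappa$. By (\ref{eqn:R-factor}), the factor $1+bY$ is positive in $\mathcal{R}$. Thus $\mathcal{R}$ is the image of an open set $\mathcal{U}$, and $\mathcal{U}\setminus\{0\}$ is filled with closed orbits of (\ref{eqn:LV}), which we label by the value $h$ of $H$.

The time change does not affect the periods. Indeed, along every closed orbit we have
$$\oint dt=\oint d\tau+b\oint Y\,d\tau=\oint d\tau-b\oint\frac{dX}{P_{c,\kappa}(X)}=\oint d\tau.$$

It remains to check that $\mathcal{U}\setminus\{0\}$ is the whole period annulus. If not, the annulus, being connected, would contain a point of $\partial\mathcal{U}$. Since $\mathcal{U}$ is invariant, the closed orbit through this point would lie in $\partial\mathcal{U}$. On the other hand, every point of $\partial\mathcal{U}$ either satisfies $1-by=0$ or is mapped to a side of $\mathcal{R}$. Hence $\partial\mathcal{U}$ is contained in finitely many straight lines, and such a set contains no regular closed curve of class $C^{1}$.\qed

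\section{Comparison with even wells}\label{sec:key}

Our goal here is to show that for $\kappa\geq 0$ and $c\neq 0$ the ratio $\rho_{c,\kappa}/\rho_{0,\kappa}$ is increasing, and to pass from ratios to convolutions. We start from the monotone form of l'H\^opital's rule.

\begin{lemma}\label{lemma:hopital}
Let $f_{1}$ and $f_{2}$ be continuous in $[0,+\infty)$ and of class $C^{1}$ in $(0,+\infty)$, with $f_{1}(0)=f_{2}(0)=0$ and $f_{2}'>0$.

If $f_{1}'/f_{2}'$ is strictly increasing (strictly decreasing), then the derivative of $f_{1}/f_{2}$ is positive (negative) in $(0,+\infty)$.
\end{lemma}

\topic{Proof}

We have $(f_{1}/f_{2})'=(f_{2}'/f_{2})\cdot(f_{1}'/f_{2}'-f_{1}/f_{2})$. By Cauchy's mean value theorem, $f_{1}(h)/f_{2}(h)$ is the value of $f_{1}'/f_{2}'$ at some point of $(0,h)$.\qed

\medskip

The next lemma compares the two sides of a well by means of (\ref{eqn:involution}).

\begin{lemma}[First variable change]\label{lemma:involution}
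Let $c>0$ and $\kappa\geq 0$. Then
\begin{equation}
0<\frac{1}{|x_{-}(h)|}-\frac{1}{x_{+}(h)}<c
\qquad
\forall h>0.
\label{th:involution}
\end{equation}
\end{lemma}

\topic{Proof}

Under these assumptions $I$ contains $[0,+\infty)$. For $t\in(x_{-},0)$ we have $0<P(t)<P(-t)$, and hence $\Phi(|x_{-}|)<\Phi(x_{-})=h$. This means that $|x_{-}|<x_{+}$, which is the first inequality.

For the second one we set
$$u(t):=-\frac{t}{1+ct}
\qquad
\forall t\geq 0.$$

Since $1+cu(t)=1/(1+ct)$, we find that
$$P(u(t))=\frac{P(t)}{(1+ct)^{2}},
\qquad\qquad
u(t)u'(t)=\frac{t}{(1+ct)^{3}}.$$

In particular $u$ takes values in $I$, and we have the pointwise inequality
$$\frac{u(t)u'(t)}{P(u(t))}=\frac{1}{1+ct}\cdot\frac{t}{P(t)}<\frac{t}{P(t)}
\qquad
\forall t>0.$$

Integrating in $[0,x_{+}]$ we obtain that $\Phi(u(x_{+}))<h$, and therefore $x_{-}<u(x_{+})<0$. Passing to reciprocals, we conclude that $1/|x_{-}|<c+1/x_{+}$.\qed

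\medskip

The two bounds in (\ref{th:involution}) are exactly what the following computation requires.

\begin{prop}\label{prop:key}
Let $c\neq 0$ and $\kappa\geq 0$. Then the ratio
$$\omega(h):=\frac{\rho_{c,\kappa}(h)}{\rho_{0,\kappa}(h)}$$
is of class $C^{1}$ in $[0,+\infty)$, and $\omega'(h)>0$ for every $h>0$.
\end{prop}

\topic{Proof}

The regularity follows from Lemma~\ref{lemma:density}, and by symmetry we can assume that $c>0$. We set
$$p:=\frac{1}{x_{+}},
\qquad
q:=-\frac{1}{x_{-}},
\qquad
\rho:=p+q,
\qquad
s:=q-p,$$
so that $\rho=\rho_{c,\kappa}$, and $0<s<c$ by Lemma~\ref{lemma:involution}. Since $x_{\pm}'=P(x_{\pm})/x_{\pm}$, we have
$$p'=-p(p^{2}+cp+\kappa),
\qquad\qquad
q'=-qQ,$$
where
$$Q:=q^{2}-cq+\kappa=q^{2}P(x_{-})>0.$$

Adding the two equations and dividing by $p+q$, we find that
\begin{equation}
-\frac{\rho'}{\rho}=p^{2}-pq+q^{2}-cs+\kappa
=\frac{\rho^{2}}{4}+\frac{3s^{2}}{4}-cs+\kappa
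=Q+p(c-s).
\label{eqn:rho'}
\end{equation}

In the same way, the quotient $\eta:=s/\rho$ satisfies
\begin{equation}
\eta'=\frac{2(pq'-qp')}{\rho^{2}}=\frac{2pq(c-s)}{\rho}.
\label{eqn:eta'}
\end{equation}

By (\ref{eqn:rho'}), the function $W:=\rho^{-2}$ solves
\begin{equation}
W'=\frac{1}{2}+2\kappa W-2G,
\qquad\mbox{where}\qquad
G:=\frac{c\eta}{\rho}-\frac{3}{4}\eta^{2}.
\label{eqn:W'}
\end{equation}

We claim that $G'>0$. From (\ref{eqn:eta'}) and the last expression in (\ref{eqn:rho'}) we obtain that
\begin{eqnarray*}
\rho^{2}G' & = & pq(c-s)(2c-3s)+cs\left[Q+p(c-s)\right]\\[0.5ex]
& = & 2pq(c-s)^{2}+s\left[cQ+p(c-s)(c-q)\right].
\end{eqnarray*}

The first summand in the last line is positive. If $q\leq c$, the last bracket is positive as well. If $q>c$, the assumption $\kappa\geq 0$ gives $Q\geq q(q-c)$, and hence
$$cQ+p(c-s)(c-q)\geq(q-c)\left[cq-p(c-s)\right]>0,$$
because $0<p<q$ and $0<c-s<c$. This proves the claim.

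Differentiating (\ref{eqn:W'}), we now deduce that
$$\left(\frac{W'}{m_{\kappa}'}\right)'=e^{-2\kappa h}(W''-2\kappa W')=-2e^{-2\kappa h}G'<0.$$

Both $W$ and $m_{\kappa}$ vanish at $h=0$, and so by Lemma~\ref{lemma:hopital} the derivative of $W/m_{\kappa}$ is negative. Since $\omega^{2}=m_{\kappa}/(2W)$ by (\ref{eqn:rho-even}), we conclude that $\omega'>0$.\qed

\medskip

It remains to compare convolutions at different levels $h$. The linear rescaling of $[0,h]$ is adequate only for $\kappa=0$. In general we rescale linearly in the variable $m_{-\kappa}$, which amounts to a M\"obius transformation in the variable $m_{\kappa}$.

\begin{lemma}[Second variable change]\label{lemma:abel}
Let $\kappa$ be any real number, let $\omega\in C^{1}([0,+\infty))$, and let
$$S:=(\omega\rho_{0,\kappa})*\rho_{0,-\kappa}.$$

Then $S$ extends to a function in $C^{1}([0,+\infty))$ with $S(0)=2\pi\omega(0)$. If $\omega'$ is positive (negative) in $(0,+\infty)$, then the same is true for $S'$. Moreover
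\begin{equation}
\rho_{0,\kappa}*\rho_{0,-\kappa}\equiv 2\pi.
\label{eqn:isochrone}
\end{equation}
\end{lemma}

\topic{Proof}

Let us write $m:=m_{-\kappa}$, so that $m'(t)=e^{-2\kappa t}$. For $0<t<h$ we have
$$m_{\kappa}(t)=\frac{m(t)}{m'(t)},
\qquad\qquad
m(h-t)=\frac{m(h)-m(t)}{m'(t)},$$
and therefore (\ref{eqn:rho-even}) gives
$$S(h)=2\int_{0}^{h}\frac{\omega(t)\,m'(t)}{\sqrt{m(t)\,(m(h)-m(t))}}\,dt.$$

We define $t(h,\theta)\in[0,h]$ by the relation $m(t)=m(h)\sin^{2}\theta$. With this substitution the formula becomes
$$S(h)=4\int_{0}^{\pi/2}\omega(t(h,\theta))\,d\theta.$$

For $\omega\equiv 1$ this is (\ref{eqn:isochrone}). The function $t(h,\theta)$ is of class $C^{1}$ in $[0,+\infty)\times[0,\pi/2]$, it is positive when $h$ and $\theta$ are positive, and
$$\frac{\partial t}{\partial h}=e^{2\kappa(t-h)}\sin^{2}\theta.$$

The other statements follow by differentiating under the integral sign.\qed

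\section{Monotonicity of the period}\label{sec:proof}

The ratio $\omega$ is not the right object for both wells, because their coefficients $\kappa$ have opposite signs and Proposition~\ref{prop:key} requires $\kappa\geq 0$. The property that holds true for every sign is the following factorization.

\begin{prop}\label{prop:factor}
For all real $c$ and $\kappa$ there exists a continuous function $\nu_{c,\kappa}:[0,+\infty)\to[0,+\infty)$ such that
\begin{equation}
\rho_{c,\kappa}=\rho_{0,\kappa}+\nu_{c,\kappa}*\rho_{0,\kappa}.
\label{th:factor}
\end{equation}

This function vanishes identically if $c=0$, and it is positive in $(0,+\infty)$ if $c\neq 0$.
\end{prop}

\topic{Proof}

For $c=0$ we take $\nu_{0,\kappa}\equiv 0$, and so we assume that $c\neq 0$.

\topic{Case $\kappa\geq 0$}

Let $S:=\rho_{c,\kappa}*\rho_{0,-\kappa}$. By Proposition~\ref{prop:key} and Lemma~\ref{lemma:abel}, the function $\nu:=S'/(2\pi)$ is continuous in $[0,+\infty)$ and positive in $(0,+\infty)$, and $S(0)=2\pi$. Thus
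$$\rho_{c,\kappa}*\rho_{0,-\kappa}=2\pi(1+1*\nu).$$

We take the convolution of both sides with $\rho_{0,\kappa}$. By (\ref{eqn:isochrone}) we find that
$$1*\rho_{c,\kappa}=1*(\rho_{0,\kappa}+\nu*\rho_{0,\kappa}),$$
and (\ref{th:factor}) follows by differentiation.

\topic{Case $\kappa<0$}

Here $P(x)=(1+r_{1}x)(1-r_{2}x)$ for two positive numbers with $r_{1}-r_{2}=c$ and $r_{1}r_{2}=-\kappa$. We set
$$\alpha:=\frac{1}{r_{1}(r_{1}+r_{2})},
\qquad
\beta:=\frac{1}{r_{2}(r_{1}+r_{2})},
\qquad
\gamma:=\frac{\alpha+\beta}{2}=-\frac{1}{2\kappa}.$$

Then $\alpha\neq\beta$, while $\gamma$ does not depend on $c$, and
$$\Phi(x)=-\alpha\log(1+r_{1}x)-\beta\log(1-r_{2}x).$$

Let $\widehat{f}(\sigma)$ denote the Laplace transform of $f$ at $\sigma>0$. In (\ref{eqn:laplace}) we introduce the variable $v\in(0,1)$ such that
$$1+r_{1}x=\frac{2\gamma}{\alpha}\,v,
\qquad\qquad
1-r_{2}x=\frac{2\gamma}{\beta}\,(1-v),$$
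and we obtain Euler's beta integral:
$$\widehat{\rho}_{c,\kappa}(\sigma)=\frac{1}{r_{1}+r_{2}}\cdot
\frac{(2\gamma)^{2\gamma\sigma}}{\alpha^{\alpha\sigma}\beta^{\beta\sigma}}\cdot
\frac{\Gamma(\alpha\sigma)\Gamma(\beta\sigma)}{\Gamma(2\gamma\sigma)}.$$

Since $2\gamma/(\alpha\beta)=(r_{1}+r_{2})^{2}$, Binet's formula (\ref{eqn:binet}) reduces this expression to
$$\widehat{\rho}_{c,\kappa}(\sigma)=\sqrt{\frac{2\pi}{\sigma}}\,
\exp\left(J(\alpha\sigma)+J(\beta\sigma)-J(2\gamma\sigma)\right).$$

The same formula is valid for $c=0$, with $\alpha=\beta=\gamma$. Dividing one by the other, we get
\begin{equation}
\widehat{\rho}_{c,\kappa}(\sigma)=\widehat{\rho}_{0,\kappa}(\sigma)\exp\left(\widehat{k}(\sigma)\right),
\label{eqn:exp-k}
\end{equation}
where
$$k(t):=\frac{1}{\alpha}\,g\left(\frac{t}{\alpha}\right)+\frac{1}{\beta}\,g\left(\frac{t}{\beta}\right)-\frac{2}{\gamma}\,g\left(\frac{t}{\gamma}\right)$$
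is bounded and continuous in $[0,+\infty)$. Because $\alpha+\beta=2\gamma$, for $t>0$ we can write
$$t\,k(t)=f\left(\frac{\alpha}{t}\right)+f\left(\frac{\beta}{t}\right)-2f\left(\frac{\gamma}{t}\right),
\qquad\mbox{where}\qquad
f(x):=\frac{1}{e^{1/x}-1}.$$

The derivative of $f$ is $(w/\sinh w)^{2}$ with $w=1/(2x)$, and this is a strictly increasing function of $x>0$. Hence $f$ is strictly convex, and $k(t)>0$ for every $t>0$.

Let $M$ be the supremum of $k$, and let $k^{*n}$ be the convolution of $n$ copies of $k$. We have $0\leq k^{*n}(t)\leq M^{n}t^{n-1}/(n-1)!$, and so the series
$$\nu:=\sum_{n=1}^{\infty}\frac{k^{*n}}{n!}$$
converges locally uniformly to a continuous function $\nu\geq k$. By monotone convergence $\widehat{\nu}=\exp(\widehat{k})-1$. Therefore (\ref{eqn:exp-k}) says that the two sides of (\ref{th:factor}) have the same Laplace transform. As they are continuous in $(0,+\infty)$, they coincide.\qed

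\medskip

We can now treat the cubic systems (\ref{eqn:cubic}), among which Lotka--Volterra centers correspond to the threshold $\kappa+\lambda=0$.

\begin{thm}[Cubic systems with separated variables]\label{thm:cubic}
Let $c$, $\kappa$, $d$, $\lambda$ be real numbers, and let $T(h)$ be the period of the orbit $\{H=h\}$ of (\ref{eqn:cubic}).
\begin{enumerate}
\item \emph{(Below the threshold)} If $\kappa+\lambda<0$, then $T'(h)>0$ for every $h>0$.

\item \emph{(At the threshold)} If $\kappa+\lambda=0$, then
\begin{equation}
T'=2\pi\left(\nu_{c,\kappa}+\nu_{d,\lambda}+\nu_{c,\kappa}*\nu_{d,\lambda}\right).
\label{th:T'}
\end{equation}
In particular $T\equiv 2\pi$ if $c=d=0$, and $T'(h)>0$ for every $h>0$ otherwise.

\item \emph{(Above the threshold)} If $\kappa+\lambda>0$ and $c=d=0$, then $T'(h)<0$ for every $h>0$.
\end{enumerate}
\end{thm}

\topic{Proof}

Let us set
$$T_{0}:=\rho_{0,\kappa}*\rho_{0,\lambda},
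\qquad\qquad
N:=\nu_{c,\kappa}+\nu_{d,\lambda}+\nu_{c,\kappa}*\nu_{d,\lambda}.$$

The function $N$ is continuous and nonnegative. It vanishes identically if $c=d=0$, and it is positive in $(0,+\infty)$ otherwise. Applying (\ref{th:factor}) to both factors in (\ref{eqn:T-conv}), we obtain that $T=T_{0}+N*T_{0}$. Since $T_{0}$ is of class $C^{1}$ in $[0,+\infty)$ with $T_{0}(0)=2\pi$, it follows that
\begin{equation}
T'=T_{0}'+2\pi N+N*T_{0}'.
\label{eqn:T'-general}
\end{equation}

In order to find the sign of $T_{0}'$, we write
$$T_{0}=(\omega\rho_{0,-\lambda})*\rho_{0,\lambda},
\qquad\mbox{with}\qquad
\omega:=\sqrt{\frac{m_{-\lambda}}{m_{\kappa}}}.$$

We have $m_{-\lambda}'/m_{\kappa}'=e^{-2(\kappa+\lambda)h}$. By Lemma~\ref{lemma:hopital} and Lemma~\ref{lemma:abel}, in $(0,+\infty)$ the derivative $T_{0}'$ is positive, zero or negative according as $\kappa+\lambda$ is negative, zero or positive. All three statements now follow from (\ref{eqn:T'-general}).\qed

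\subsection*{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:chicone}}

\topic{Isochronous case and monotonicity}

By Proposition~\ref{prop:reduction}, the period function of (\ref{eqn:LV}) is the one of (\ref{eqn:cubic}) with $\lambda=-\kappa$. Statements~(1) and~(2) of Theorem~\ref{thm:main} are therefore contained in statement~(2) of Theorem~\ref{thm:cubic}.

\topic{Range -- Preliminary bounds}

Let $(c,d)\neq(0,0)$. We know that $T$ is increasing with $T(0)=2\pi$, and so we only need its limit as $h\to+\infty$. We set
$$\rho_{1}:=\rho_{c,\kappa},
\qquad
\rho_{2}:=\rho_{d,-\kappa},
\qquad
\ell_{i}:=\lim_{h\to+\infty}\rho_{i}(h),
\qquad
L_{i}:=\int_{0}^{+\infty}\rho_{i}(h)\,dh.$$

By (\ref{defn:rho}), the limit $\ell_{i}$ is positive whenever the corresponding polynomial has a real zero. By (\ref{eqn:laplace}) with $\sigma=0$, the integral $L_{i}$ is infinite whenever this polynomial has a real zero or is constant. Since the densities are decreasing, we have
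\begin{equation}
T(h)\geq\max\left\{\ell_{2}\int_{0}^{h}\rho_{1}(t)\,dt,\ \ell_{1}\int_{0}^{h}\rho_{2}(t)\,dt\right\}.
\label{est:T-below}
\end{equation}

\topic{Range -- Real lines}

Assume that $c^{2}+d^{2}\geq a^{2}$, namely $c^{2}\geq 4\kappa$. Recalling (\ref{eqn:R-factor}), each of the polynomials $P_{c,\kappa}$ and $P_{d,-\kappa}$ either has a real zero or is constant, and they are not both constant. Hence $L_{1}=L_{2}=+\infty$, and at least one of $\ell_{1}$ and $\ell_{2}$ is positive. From (\ref{est:T-below}) we conclude that $T(h)\to+\infty$.

\topic{Range -- Complex lines}

Assume that $c^{2}<4\kappa$. Then $\kappa>0$, the zeros of $P_{d,-\kappa}$ have opposite signs, and
$$\ell_{2}=\sqrt{d^{2}+4\kappa}=|a|,
\qquad\qquad
L_{1}=\int_{\re}\frac{dx}{P_{c,\kappa}(x)}=\frac{2\pi}{\sqrt{4\kappa-c^{2}}}=\frac{2\pi}{\sqrt{a^{2}-c^{2}-d^{2}}}.$$

Splitting the convolution at $h/2$, we obtain that
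$$T(h)\leq\rho_{2}(h/2)\,L_{1}+\rho_{1}(h/2)\int_{0}^{h/2}\rho_{2}(t)\,dt.$$

The last integral grows at most linearly, while $h\rho_{1}(h)\to 0$ because $\rho_{1}$ is decreasing and integrable. Thus the right-hand side tends to $\ell_{2}L_{1}$. In view of (\ref{est:T-below}) the same is true for $T(h)$, and this is the value in statement~(3).

\topic{Chicone's monotonicity conjecture}

A center of (\ref{eqn:quadratic}) that is not reversible is Hamiltonian, or of codimension four, or of Lotka--Volterra type. In the first two cases its period function is monotone by Theorem~\ref{thmbibl:known}. In the third case a rotation brings the system to the form (\ref{eqn:LV}), and Theorem~\ref{thm:main} applies.\qed

\end{document}
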